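\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\newcommand{\LL}{\mathcal L}
\newcommand{\Aa}{\mathcal A}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\Sy}{\mathfrak S}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newenvironment{pf}{\noindent {\bf Proof.}}{\hfill $\Box$\vspace{0.3cm}}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf (#1)} {\em #2\/}}

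\begin{document}

\title[Brieskorn's lemma in higher codimension]
{Brieskorn's lemma for subspace arrangements with geometric lattices
and for configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brieskorn's lemma embeds the cohomology algebra of the complement of a
complex hyperplane arrangement into its differential forms. We construct
such an embedding, into H\"older continuous forms, for every arrangement of
complex subspaces of codimension at least two whose intersection lattice is
geometric. We also solve Arnold's relations exactly by closed H\"older
continuous forms on the configuration spaces of $\R^d$, $d\geq 3$, and we
realize the formality of the little $d$-discs operad by a single map from
cohomology to forms.
\end{abstract}

\maketitle

\section{Introduction} \label{sect_intr}

Consider a finite arrangement $\Aa$ of linear subspaces of a complex vector
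space, and write $\MM(\Aa)$ for its complement. When $\Aa$ consists of
hyperplanes, the logarithmic differentials of their equations generate an
algebra of forms that maps isomorphically onto $H^*(\MM(\Aa))$. This is
Brieskorn's lemma \cite[Lemme 5]{B73}, and it is the reason why $\MM(\Aa)$
is formal. Feichtner and Yuzvinsky \cite{FY05} showed that formality persists
for all subspace arrangements with geometric intersection lattice. Their proof
links cohomology to forms through several intermediate algebras. In this paper
we ask whether Brieskorn's lemma itself persists.

The question is already interesting for the space $\Conf_n(\R^d)$ of $n$
distinct ordered points in $\R^d$. Its cohomology is generated by classes
$\omega_{ij}$ of degree $d-1$, with defining relations
\begin{equation} \label{eq_arnold}
\omega_{ji}=(-1)^d\omega_{ij},\qquad \omega_{ij}^2=0,\qquad
\omega_{ij}\omega_{jk}+\omega_{jk}\omega_{ki}+\omega_{ki}\omega_{ij}=0 ,
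\end{equation}
see \cite{A69,C76}. For $d=2$, Arnold solved (\ref{eq_arnold}) by the forms
$d\log(z_i-z_j)$. For $d\geq 3$, the natural representatives satisfy the last
relation only up to an exact form. Kontsevich's proof of formality
\cite{Ko99,LV14} deals with this defect by placing a complex of graphs between
cohomology and forms.

We show that no intermediate algebra is needed, provided that the forms are
allowed to be H\"older continuous. If $\Aa$ has a geometric lattice and contains
no hyperplane, then $H^*(\MM(\Aa);\R)$ embeds as an algebra into the closed
H\"older forms on $\MM(\Aa)$ (Theorem~\ref{thm_arr}). For all $n$ and all
$d\geq 3$, the relations (\ref{eq_arnold}) hold at every point for suitable
representatives of any H\"older exponent below $1/2$, and these representatives
are permuted by the symmetric group (Corollary~\ref{cor_conf}). On a simplicial
model of the little $d$-discs operad they can be chosen compatibly with all
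compositions (Theorem~\ref{thm_operad}).

The closest earlier work is that of Berdnikov and Manin \cite{BM22} and of
Berdnikov, Guth and Manin \cite{BGM24} on scalable spaces. By
\cite[Thm.\ C]{BGM24}, the cohomology of a formal simply connected compact
manifold, possibly with boundary, has multiplicative representatives in
Whitney's flat forms exactly when it embeds into a finite product of real
exterior algebras. Flat forms have bounded measurable coefficients. They arise
there as weak limits, and the relations hold almost everywhere. We prove that an
embedding into exterior algebras over $\Q$ yields H\"older continuous
representatives (Theorem~\ref{thm_general}). We take from these papers the idea
of combining constant forms with rescaling, but we do not use their results.

Our method is to study the space that classifies exact solutions of the
relations of a given algebra. Rescaling the forms acts on its homotopy groups,
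and we show that eigenvectors of small weight vanish. The null-homotopies are
self-similar: one fills a cube with holes, and places a reduced copy of the whole
filling in each hole. This device was used for maps of low rank by Kaufman
\cite{Ka79}, and for maps to Heisenberg and Carnot groups by Wenger and Young
\cite{WY14,WY18}. It is related to Mather's infinite repetition \cite{Ma71}. It
gives only limited regularity, and we do not decide whether smooth solutions
exist.

Section~\ref{sect_prelim} introduces the classifying space and establishes the
one property of geometric lattices that we need beyond \cite{FY05}.
Section~\ref{sect_scaling} contains the self-similar construction and the
extension theorem derived from it. We apply that theorem to arrangements in
Section~\ref{sect_geom} and to configuration spaces in Section~\ref{sect_conf}.
We close with a formal arrangement for which Brieskorn's lemma fails, and with
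the questions that remain.

\section{Preliminaries} \label{sect_prelim}

\subsection{H\"older forms} \label{ssect_forms}

Fix $0<\alpha<1$. For a smooth manifold $U$, let $\Omega_\alpha(U)$ consist of
the real forms $\beta$ such that $\beta$ and its distributional differential
$d\beta$ have locally $\alpha$-H\"older coefficients. Mollification approximates
$\beta$ and $d\beta$ simultaneously and locally uniformly. Hence
$\Omega_\alpha(U)$ is a differential graded algebra (d.g.a.), it is functorial
for smooth maps, and Stokes' formula holds.

These forms are a module over the smooth functions. They satisfy the Poincar\'e
lemma, because the usual homotopy operator preserves H\"older continuity. The
standard proof of de Rham's theorem therefore identifies
$H^*(\Omega_\alpha(U))$ with $H^*(U;\R)$ as an algebra. The same holds for a
simplicial set $K$. Here an element of $\Omega_\alpha(K)$ assigns to each
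$p$-simplex, compatibly with faces and degeneracies, a form on the extended simplex
$\Delta^p_e=\{y\in\R^{p+1}\mid \sum y_i=1\}$.

\begin{df}
A {\em Brieskorn embedding of class $C^\alpha$\/} for a manifold or simplicial
set $M$ is a d.g.a.\ morphism $(H^*(M;\R),0)\to\Omega_\alpha(M)$ that induces
the identity in cohomology.
\end{df}

\subsection{The classifying space of exact solutions} \label{ssect_Z}

Let $H$ be a finite dimensional graded commutative $\Q$-algebra with $H^0=\Q$
and $H^1=0$. A {\em solution\/} on a manifold $U$ is a d.g.a.\ morphism
$s:(H,0)\to\Omega_\alpha(U)$. In other words, it is a list of closed forms, one
for each generator of $H$, that satisfy the relations of $H$. A solution is
{\em trivial\/} where all these forms vanish. Solutions with disjoint supports
can be added.

Solutions form a sheaf of sets $\FF$ on the category of smooth manifolds. Two
sections of such a sheaf over $U$ are {\em concordant\/} if some section over
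$U\times\R$ agrees with their respective pullbacks near $U\times(-\infty,0]$ and
near $U\times[1,\infty)$. We write $|\FF|$ for the realization of the simplicial
set $\FF(\Delta_e^\bullet)$.

\begin{thm} \label{thm_MW}
{\rm (\cite[Sect.\ 2.4 and App.\ A]{MW07})} Let $\FF$ be any sheaf of sets on
smooth manifolds. Concordance classes in $\FF(U)$ are in natural bijection with
homotopy classes of maps $U\to|\FF|$. The class of $s$ corresponds to the map
$U\simeq|C^\infty(\Delta_e^\bullet,U)|\to|\FF|$, $\tau\mapsto\tau^*s$. The same
holds relative to a closed subset of $U$, for sections that are pulled back from
a fixed element of $\FF(\mathrm{pt})$ near that subset.
\end{thm}

For the sheaf of solutions we put $Z_\bullet=\FF(\Delta_e^\bullet)$ and
$Z=|\FF|$.

\begin{rem} \label{rem_Z}
{\bf (1)} The group $\pi_m(Z)$ consists of the compactly supported solutions on
$\R^m$, modulo compactly supported concordance. A sum of solutions supported in
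disjoint cubes represents the sum of their classes. Since all solutions in
dimensions $0$ and $1$ are trivial, $Z$ is simply connected.
\newline
{\bf (2)} The tautological morphism $H\to\Omega_\alpha(Z_\bullet)$ induces an
algebra map $\iota:H\to H^*(Z;\R)$. If $s$ corresponds to $g:U\to Z$, then
$[s(h)]=g^*\iota(h)$. For $x\in\pi_m(Z)$, we call the numbers
$\langle\iota(h),x\rangle=\int_{\R^m}x(h)$, $h\in H^m$, the {\em periods\/} of $x$.
\end{rem}

\subsection{Arrangement cohomology and exterior algebras} \label{ssect_arr}

We write $\Lambda_n$ for the exterior algebra over $\Q$ on $n$ generators of
degree one, and regard it as the algebra of forms on $\R^n$ with constant
rational coefficients.

\begin{df}
The algebra $H$ is {\em separated by exterior algebras\/} if the graded algebra
maps $H\to\Lambda_n$, $n\geq 0$, have no common kernel.
\end{df}

Let $\LL$ be the intersection lattice of a complex subspace arrangement $\Aa$,
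with its atoms linearly ordered, and let $\cd$ denote complex codimension. The
d.g.a.\ $D_\Aa$ has the sets $\sigma=\{a_1<\dots<a_p\}$ of atoms as a basis over
$\Q$, with $\deg\sigma=2\cd\bigvee\sigma-p$. Writing
$\sigma_j=\sigma\setminus\{a_j\}$, its differential is
\[
d\sigma=\sum_{j:\,\bigvee\sigma_j=\bigvee\sigma}(-1)^j\sigma_j .
\]
The product $\sigma\tau$ equals $\sigma\cup\tau$, with the sign of the shuffle,
if $\cd\bigvee(\sigma\cup\tau)=\cd\bigvee\sigma+\cd\bigvee\tau$, and it is zero
otherwise. The following theorem rests on the models of \cite{DP95,Yu02}.

\begin{thm} \label{thm_FY}
{\rm (\cite[Sect.\ 2 and Thm.\ 3.1]{FY05})} The d.g.a.\ $D_\Aa$ is a rational
model of $\MM(\Aa)$. If $\LL$ is geometric, then $D_\Aa$ is formal, and its
cohomology is spanned by the classes of the independent sets of atoms.
\end{thm}

For hyperplanes, the maps in the next proof are the familiar flag functionals on
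the Orlik--Solomon algebra, see \cite{SV91}. In general they have to be cut down
by a condition on codimensions.

\begin{prop} \label{prop_sep}
If $\LL$ is geometric, then $H^*(\MM(\Aa);\Q)$ is separated by exterior algebras.
\end{prop}

\begin{pf}
Let $F:\hat 0=A_0<\dots<A_r=A$ be a maximal chain in an interval $[\hat0,A]$,
and put $c_i=\cd A_i-\cd A_{i-1}$. Let $E_F$ be the exterior algebra on
generators $e_i$ of degrees $2c_i-1$. It embeds into some $\Lambda_n$, by sending
the $e_i$ to monomials in disjoint sets of variables.

The {\em level\/} of an atom $a\leq A$ is $\lv(a)=\min\{i\mid a\leq A_i\}$. For
a set $\sigma=\{a_1<\dots<a_p\}$ of such atoms, put
$e_\sigma=e_{\lv(a_1)}\cdots e_{\lv(a_p)}$ and $c(\sigma)=\sum_j c_{\lv(a_j)}$.
We define a degree preserving linear map $\lambda_F:D_\Aa\to E_F$ by
\[
\lambda_F(\sigma)=
\begin{cases}
e_\sigma&\text{if }\bigvee\sigma\leq A\text{ and }\cd\bigvee\sigma=c(\sigma),\\
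0&\text{otherwise.}
\end{cases}
\]
Call $\sigma$ {\em spread\/} if its atoms lie below $A$ and have distinct levels.
Only spread sets have nonzero image.

\step{1}{A spread set $\sigma$ is independent, and $\cd\bigvee\sigma\geq c(\sigma)$.}
Join the atoms in order of increasing level. When an atom $a$ of level $i$ is
added, the previous join $A'$ lies below $A_{i-1}$, and $A_{i-1}\vee a=A_i$.
Submodularity of $\cd$ gives $\cd(A'\vee a)-\cd A'\geq c_i>0$. Both assertions
follow.

\step{2}{$\lambda_F$ is multiplicative.}
Both $\lambda_F(\sigma\tau)$ and $\lambda_F(\sigma)\lambda_F(\tau)$ vanish unless
$\sigma$ and $\tau$ are disjoint and $\sigma\cup\tau$ is spread. In that case
\[
c(\sigma)+c(\tau)\ \leq\ \cd\bigvee(\sigma\cup\tau)\ \leq\
\cd\bigvee\sigma+\cd\bigvee\tau .
\]
We have $\lambda_F(\sigma\tau)\neq0$ exactly when both inequalities are
equalities. By (1), this means that $\cd\bigvee\sigma=c(\sigma)$ and
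$\cd\bigvee\tau=c(\tau)$, that is, $\lambda_F(\sigma)\lambda_F(\tau)\neq 0$. The
signs agree because the $e_i$ have odd degree.

\step{3}{$\lambda_F(d\sigma)=0$.}
Suppose that a term $\sigma\setminus\{a\}$ of $d\sigma$ has nonzero image. Then
$\bigvee\sigma\leq A$, and $\sigma$ is dependent, hence not spread. So exactly one
further atom $b\in\sigma$ has the level of $a$. The set $\sigma\setminus\{b\}$ is
spread. It is thus independent, and its join is $\bigvee\sigma$ for reasons of
rank. Moreover, $c(\sigma\setminus\{b\})=c(\sigma\setminus\{a\})$, and
$e_{\sigma_j}=0$ for all other $j$. Therefore
$\lambda_F(d\sigma)=\sum_j(-1)^je_{\sigma_j}=-\partial e_\sigma$, where
$\partial$ is the odd derivation with $\partial e_i=1$. This vanishes since
$e_\sigma=0$.

\step{4}{The maps $\lambda_F$ separate cohomology.}
Call an independent set $\sigma=\{a_1<\dots<a_r\}$ {\em minimal\/} if each $a_i$
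is the first atom below $a_i\vee\dots\vee a_r$. If an atom $b<a_i$ lies below
this join, then $d(\sigma\cup\{b\})$ expresses $[\sigma]$ through sets in which
one of $a_i,\dots,a_r$ is replaced by $b$. By induction and
Theorem~\ref{thm_FY}, the minimal sets span $H^*(D_\Aa)$.

For a minimal $\sigma$, take the chain $F$ with $A_i=a_{r-i+1}\vee\dots\vee a_r$.
Then $\lambda_F(\sigma)=\pm e_1\cdots e_r$. Let $\tau$ be any minimal set with
$\lambda_F(\tau)=\pm e_1\cdots e_r$. Its join is $A_r$, so its first element is
$a_1$, which has level $r$. The remaining elements form a minimal spread set with
join $A_{r-1}$, and induction gives $\tau=\sigma$. Thus the coefficient of
$e_1\cdots e_r$ in $\lambda_F$ reads off, up to sign, the coefficient of $\sigma$
in any combination of minimal sets.
\end{pf}

\section{Rescaling and extension of solutions} \label{sect_scaling}

We return to a general algebra $H\neq\Q$. Let $q$ be its lowest positive degree,
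and fix finitely many homogeneous generators. We fix $\theta>0$ with
\begin{equation} \label{eq_theta}
\theta\,(q+\alpha)<q .
\end{equation}
Then $\theta<1$, and $\theta(p+\alpha)<p$ for all $p\geq q$. So we can choose an
integer $N\geq2$ such that
\begin{equation} \label{eq_N}
4\,(4N^\theta)^{p+\alpha}\leq N^p
\qquad\text{for the degree $p$ of every generator.}
\end{equation}
The formula $(\rho s)(h)=N^{-\deg h}s(h)$ defines an automorphism $\rho$ of $\FF$,
and hence of $Z$.

\begin{lem} \label{lem_key}
Let $m\geq2$ and $0\leq w\leq\theta m$ be integers, and put $k=N^w$.
\begin{itemize}
\item[(a)] If $x\in\pi_{m-1}(Z)$ has zero periods and $x=k\rho x$, then $x=0$.
\item[(b)] The endomorphism $1-k\rho$ of $\pi_m(Z)$ is bijective.
\end{itemize}
\end{lem}

\begin{pf}
Put $L=\lceil(k+1)^{1/m}\rceil+1$, so that $L\leq 4k^{1/m}\leq4N^\theta$. The
interior of $I=[0,1]^m$ contains disjoint closed cubes $I_0,\dots,I_k$ of side
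$1/L$, parallel to $I$. Let $\eta_i:I_i\to I$ be the positive homotheties.

\step{1}{A contraction.}
Let $p$ be the degree of a generator, and let $\beta$ be a H\"older $p$-form on
$I$ that vanishes near $\partial I$. Let $T\beta$ equal $N^{-p}\eta_i^*\beta$ on
$I_i$ for $1\leq i\leq k$, and zero elsewhere. On each $I_i$, the supremum norm is
multiplied by $L^pN^{-p}$ and the H\"older seminorm by $L^{p+\alpha}N^{-p}$.
Comparing points in different cubes costs at most a factor $2$, since $T\beta$
vanishes on their boundaries. By (\ref{eq_N}),
\begin{equation} \label{eq_contr}
\|T\beta\|_{C^\alpha}\ \leq\ 2L^{p+\alpha}N^{-p}\|\beta\|_{C^\alpha}
\ \leq\ \tfrac12\|\beta\|_{C^\alpha}.
\end{equation}

\step{2}{A solution on the cube with holes.}
In proving (a) we may assume $m\geq3$, as $\pi_1(Z)=0$. Represent $x$ by a
solution supported in $(0,1)^{m-1}$. Let $\hat x$ be the germ along $\partial I$
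that equals the pullback of $x$ near the top face $\{y_m=1\}$ and is trivial near
the other faces. Put
$I^\circ=I\setminus\bigcup_{i=1}^k\mathrm{int}\,I_i$. We construct a solution $P$
on $I^\circ$ with germ $\hat x$ along $\partial I$, and with germ
$\rho\,\eta_i^*\hat x$ along $\partial I_i$ for $1\leq i\leq k$.

Choose a horizontal slice of $I$ above all the small cubes and below the top face.
Connect the top faces of $I_1,\dots,I_k$ to this slice by disjoint smooth tubes
$[0,1]^{m-1}\times[0,1]$ that run vertically upwards near both ends. Below the
slice, let $P$ be the pullback of $\rho x$ on each tube, and trivial elsewhere. On
the slice this gives a solution that represents $k\rho x$. By assumption it is
concordant to $x$, and we define $P$ above the slice by such a concordance.

\step{3}{Filling the holes.}
Let $h$ be a generator, of degree $p$. The form $x(h)$ is closed and has compact
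support in $(0,1)^{m-1}$, and its integral vanishes if $p=m-1$. Hence
$x(h)=d\gamma$ for a compactly supported form $\gamma$ of class $C^\alpha$.
Indeed, the homotopy operator for compact supports \cite[\S4]{BT82} is composed of
integrations along coordinate lines and multiplications by smooth functions. So it
preserves H\"older continuity, and the homotopy formula extends to our forms by
mollification. Let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ near $1$.
Then $\beta_0=d(\chi(y_m)\gamma)$ is a closed $C^\alpha$ form on $I$ with germ
$\hat x(h)$.

Given any closed $C^\alpha$ form $\beta$ with this germ, let $S\beta$ equal $P(h)$
on $I^\circ$ and $N^{-p}\eta_i^*\beta$ on $I_i$, $1\leq i\leq k$. The germs match
along $\partial I_i$, so $S\beta$ is again a closed $C^\alpha$ form with germ
$\hat x(h)$. We have $S\beta-S\beta'=T(\beta-\beta')$. By (\ref{eq_contr}), the
forms $S^j\beta_0$ converge in $C^\alpha$ to a closed form $s(h)$ that is fixed by
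$S$.

The forms $s(h)$ satisfy the relations of $H$ on $I^\circ$, where they agree with
$P$. The relations are homogeneous, so they also hold on every set
$\eta_{i_1}^{-1}\cdots\eta_{i_j}^{-1}(I^\circ)$ with $1\leq i_1,\dots,i_j\leq k$.
What remains of $I$ lies, for every $j$, in finitely many disjoint cubes of side
$L^{-j}$, and so has empty interior. By continuity the relations hold everywhere.
Thus $s$ is a concordance from the trivial solution to $x$, which proves (a).

\step{4}{Proof of {\rm (b)}.}
Represent $x\in\pi_m(Z)$ by a solution supported in the interior of $I_0$, and
apply $T$ to the form of each generator. The solutions $T^jx$, $j\geq 0$, have
pairwise disjoint supports. By (\ref{eq_contr}), their sum converges in $C^\alpha$
to a solution $z$. From $z=x+Tz$ we obtain $z=x+k\rho z$ in $\pi_m(Z)$. Hence
$1-k\rho$ is surjective.

The operator $k\rho$ multiplies periods in $\pi_m(Z)$ by $N^{w-m}\neq1$. So any
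element that it fixes has zero periods, and vanishes by (a) applied with $m+1$ in
place of $m$.
\end{pf}

Now let a finite group $G$ act on $H$ by automorphisms, and hence on $Z$. Let
$\Gamma=\Z\times G$, and let the generator $\varphi$ of $\Z$ act on $Z$ by
$\rho^{-1}$.

\begin{thm} \label{thm_ext}
Let $(X,B)$ be a CW pair with a free cellular action of $\Gamma$, and let
$g:B\to Z$ be an equivariant map. Assume the following.
\begin{itemize}
\item[(i)] Each $H_m(X,B;\Z)$ has a finite $\Gamma$-invariant filtration such
that $\varphi$ acts on each successive quotient as multiplication by $N^w$, for
some integer $0\leq w\leq\theta m$.
\item[(ii)] For each $h\in H$, the class $g^*\iota(h)$ extends to $H^*(X;\R)$.
\end{itemize}
Then $g$ extends to an equivariant map $X\to Z$.
\end{thm}

\begin{pf}
We apply obstruction theory to sections of the bundle
$X\times_\Gamma Z\to X/\Gamma$. Its fibre is simply connected, so $g$ extends over
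the cells of dimension at most $2$. Suppose that it has been extended over the
cells of dimension at most $i$, where $i\geq2$. Put $\pi=\pi_i(Z)$, and let $C$ be
the cellular chain complex of $(X,B)$. It suffices to show that the obstruction
class $o\in H^{i+1}(\Hom_\Gamma(C,\pi))$ is zero.

\step{1}{$o$ is determined by the induced homomorphism $c:H_{i+1}(X,B;\Z)\to\pi$.}
Let $K=\Hom_G(C,\pi)$, with the automorphism $\Phi(f)=\rho f\varphi$. Since $C$
is free over $\Z\Gamma$, there is an exact sequence of complexes
\begin{equation} \label{eq_wang}
0\longrightarrow\Hom_\Gamma(C,\pi)\longrightarrow K
\stackrel{1-\Phi}{\longrightarrow}K\longrightarrow0 .
\end{equation}
Let $C'$ be the truncation of $C$ that retains the homology in degrees at most
$i$. We have $H^*(K)=\Ext^*_{\Z G}(C,\pi)$. The map $C\to C'$ gives
$\Ext^i_{\Z G}(C',\pi)\cong H^i(K)$ and an exact sequence
\begin{equation} \label{eq_trunc}
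0\longrightarrow\Ext^{i+1}_{\Z G}(C',\pi)\longrightarrow H^{i+1}(K)
\longrightarrow\Hom_G(H_{i+1}(X,B;\Z),\pi),
\end{equation}
both compatible with $\Phi$.

By (i), the complex $C'$ is, up to quasi-isomorphism, a finite iterated extension
of shifted modules $V$ on which $\varphi$ acts as $N^w$ with $w\leq\theta i$. On
$\Ext^*_{\Z G}(V,\pi)$, the map $1-\Phi$ is induced by the endomorphism
$1-N^w\rho$ of the $G$-module $\pi$. This is an automorphism by
Lemma~\ref{lem_key}(b). By the five lemma, $1-\Phi$ is bijective on
$\Ext^*_{\Z G}(C',\pi)$. Now (\ref{eq_wang}) embeds
$H^{i+1}(\Hom_\Gamma(C,\pi))$ into the $\Phi$-invariants of $H^{i+1}(K)$, and
(\ref{eq_trunc}) embeds these into $\Hom_G(H_{i+1}(X,B;\Z),\pi)$.

\step{2}{$c=0$.}
For $z\in H_{i+1}(X,B;\Z)$, the Hurewicz image of $c(z)$ is $g_*\partial z$. The
periods of $c(z)$ are therefore the numbers
$\langle g^*\iota(h),\partial z\rangle$, and they vanish by (ii). Suppose that $c$
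vanishes on one term of the filtration in (i), and let $z$ lie in the next term.
Then
\[
c(z)=\rho\,c(\varphi z)=N^w\rho\,c(z),\qquad\text{with } w\leq\theta(i+1),
\]
and Lemma~\ref{lem_key}(a) gives $c(z)=0$. Induction along the filtration
completes the proof.
\end{pf}

\section{Brieskorn embeddings for geometric lattices} \label{sect_geom}

Let $\mu:\mathfrak M\to H$ be a minimal Sullivan model of $(H,0)$, together with
an automorphism $\varphi^*$ of $\mathfrak M$ such that
$\mu(\varphi^*v)=N^{\deg v}\mu(v)$. Such a model always exists: on the bigraded
model of \cite{HS79}, multiply the part of degree $i$ and lower degree $j$ by
$N^{i+j}$. We assume that the finite group $G$ acts on $\mathfrak M$, compatibly
with $\mu$ and $\varphi^*$. It is trivial in the applications of this section.

Let $Y$ be the Sullivan realization of $\mathfrak M$. Its $p$-simplices are the
d.g.a.\ morphisms from $\mathfrak M$ to the rational polynomial forms on
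$\Delta^p_e$. The space $Y$ is simply connected, its reduced integral homology
groups are $\Q$-vector spaces, and $H^*(Y;\Q)=H$ \cite[\S17]{FHT01}. The group
$\Gamma$ acts on $Y$. We write $E\Gamma$ for a contractible simplicial set with a
free $\Gamma$-action, and $\bar q$ for the top degree of $H$. Maps to $Z$ are
defined on geometric realizations.

\begin{prop} \label{prop_tori}
Suppose that $H$ is separated by exterior algebras and that
$\theta\geq\bar q/(\bar q+1)$. Then there is a $\Gamma$-equivariant map
$g:Y\times E\Gamma\to Z$ with $g^*\iota(h)=h$ for all $h\in H$.
\end{prop}

\begin{pf}
Choose a finite $G$-invariant family of algebra maps
$\lambda:H\to\Lambda_{n(\lambda)}$ without common kernel. A nonzero constant
$i$-form is nonzero on some coordinate $i$-plane, so we may assume that
$n(\lambda)\leq\bar q$. Let $T_\lambda$ be the nerve of the group
$\Q^{n(\lambda)}$, and let $B_0$ be the disjoint union of the $T_\lambda$. The
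group $G$ permutes the components of $B_0$, and we let $\varphi$ act by
multiplication by $N$.

A simplex $(v_1,\dots,v_p)$ of $T_\lambda$ determines, up to translation, an
affine map $\Delta^p_e\to\R^{n(\lambda)}$ under which consecutive vertices differ
by the $v_i$. Pulling back constant forms maps $\Lambda_{n(\lambda)}$ to closed
rational forms on $\Delta^p_e$. Precomposing with $\lambda$ and with $\lambda\mu$,
we obtain simplicial maps
\[
g_0:B_0\to Z_\bullet\qquad\text{and}\qquad u:B_0\to Y .
\]
Both are equivariant. Under the identification
$H^*(T_\lambda;\Q)=\Lambda_{n(\lambda)}$, the classes $g_0^*\iota(h)$ and $u^*h$
both restrict to $\lambda(h)$. Hence they are equal, and $u^*$ is injective.

Let $B=B_0\times E\Gamma$, and let $X$ be the mapping cylinder of
$B\to Y\times E\Gamma$. We have just verified condition (ii) of
Theorem~\ref{thm_ext} for the map $B\to Z$ given by $g_0$. In positive degrees,
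the integral homology groups of $B$ and $X$ are $\Q$-vector spaces. So $u_*$ is
surjective in all degrees, and $H_m(X,B;\Z)$ embeds into $H_{m-1}(B;\Z)$. The
latter group vanishes for $m>\bar q+1$, and $\varphi$ acts on it as $N^{m-1}$.
Since $m-1\leq\theta m$ for $m\leq\bar q+1$, condition (i) holds as well.

We obtain an equivariant extension $g:X\to Z$. The classes $g^*\iota(h)$ and $h$
agree on $B$, hence on $X$.
\end{pf}

\begin{thm} \label{thm_general}
Let $M$ be a simply connected formal manifold. Suppose that $H=H^*(M;\Q)$ is
finite dimensional and separated by exterior algebras, and let $q$ and $\bar q$ be
its lowest and highest positive degrees. Then $M$ has a Brieskorn embedding of
class $C^\alpha$ for every $\alpha<q/\bar q$.
\end{thm}

\begin{pf}
Take $G$ trivial and $\theta=\bar q/(\bar q+1)$. Then (\ref{eq_theta}) is the
inequality $\alpha<q/\bar q$. Since $M$ is formal, there is a map $M\to Y$ that
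induces the identity on $H$. Proposition~\ref{prop_tori} then provides
$f:M\to Z$ with $f^*\iota(h)=h$. By Theorem~\ref{thm_MW} and
Remark~\ref{rem_Z}(2), the map $f$ corresponds to a solution $s$ on $M$ with
$[s(h)]=h$. Its $\R$-linear extension is the required embedding.
\end{pf}

\begin{thm} \label{thm_arr}
Let $\Aa$ be a complex subspace arrangement with geometric intersection lattice,
and suppose that the smallest codimension $c$ of a member of $\Aa$ is at least
two. Then $\MM(\Aa)$ has a Brieskorn embedding of class $C^\alpha$ for every
\[
\alpha<\frac{2c-1}{2\cd\hat1-\rk\hat1}\,.
\]
\end{thm}

\begin{pf}
The members of $\Aa$ have real codimension at least four, so $\MM(\Aa)$ is simply
connected. By Theorem~\ref{thm_FY} it is formal, and its cohomology lies in the
degrees $2\cd A-\rk A$, $A\in\LL$. These increase along the chains of $\LL$, so
$q\geq 2c-1$ and $\bar q\leq2\cd\hat1-\rk\hat1$. Proposition~\ref{prop_sep} allows
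us to apply Theorem~\ref{thm_general}.
\end{pf}

\section{Configuration spaces and little discs} \label{sect_conf}

Fix $d\geq3$, and put $q=d-1$. Our operads have no operations of arity zero. The
space of arity $n$ in the little $d$-discs operad is $\Sy_n$-equivariantly
homotopy equivalent to $\Conf_n(\R^d)$. We put $H(n)=H^*(\Conf_n(\R^d);\Q)$. The
compositions $\circ_i$ induce algebra maps
\[
H(a+b-1)\longrightarrow H(a)\otimes H(b),\qquad h\longmapsto\sum h'\otimes h'' .
\]

We use two known results. The first is that the rational homology operad is the
$d$-Poisson operad \cite{C76}, which is generated in arity two and is Koszul
\cite{GJ94}. Koszulness means that the homology of its bar construction is
concentrated on binary trees.

The second is rational formality, in the following form. Let $\mathfrak M(n)$ be
the Chevalley--Eilenberg cochain algebra of the graded Drinfeld--Kohno Lie algebra
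on generators $t_{ij}$ of degree $d-2$. It is a minimal model of $H(n)$, under the
map that sends the dual of $t_{ij}$ to $\omega_{ij}$ and the duals of longer
brackets to zero. The Sullivan realizations $Y(n)$ form a simplicial operad $Y$.
By \cite[Thms.\ A and B]{FW20}, there is a simplicial model $R$ of the little
$d$-discs operad, with $R(1)$ a point, and an operad map $R\to Y$ that induces the
identity on each $H(n)$.

\begin{thm} \label{thm_operad}
Let $d\geq3$ and $\alpha<1/2$. There are a simplicial operad $P$, weakly
equivalent to the little $d$-discs operad, and $\Sy_n$-equivariant Brieskorn
embeddings $s:H^*(P(n);\R)\to\Omega_\alpha(P(n))$, $n\geq1$, such that
\[
\circ_i^*\,s(h)=\sum\mathrm{pr}_1^*\,s(h')\wedge\mathrm{pr}_2^*\,s(h'')
\qquad\text{on }P(a)\times P(b)
\]
for all compositions $\circ_i$ and all $h\in H(a+b-1)$.
\end{thm}

\begin{pf}
Take $\theta=2q/(2q+1)$. Then (\ref{eq_theta}) is the inequality $\alpha<1/2$. All
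the algebras $H(n)$ are generated in degree $q$, so one integer $N$ satisfies
(\ref{eq_N}) for all of them.

Let $Z_\bullet(n)$ and $Z(n)$ be the objects of Section~\ref{ssect_Z} for $H(n)$.
They form operads under $(s_1\circ_i s_2)(h)=\sum s_1(h')\wedge s_2(h'')$, and
$\rho$ is an operad automorphism. Multiplying each $t_{ij}$ by $N^q$ gives an
automorphism $\varphi$ of the operad $Y$, of the kind required in
Section~\ref{sect_geom}. We put $\Gamma_n=\Z\times\Sy_n$.

\step{1}{A resolution of $Y$.}
Let $E(1)$ be a point, and let $E(n)=E\Z\times E\Sy_n$ for $n\geq2$. We make $E$
an operad by using the Barratt--Eccles compositions on the second factor, and the
rule $e\circ_ie'=e$ on the first factor when both arities are at least two. Let
$X=W(Y\times E)$ be the Boardman--Vogt resolution \cite{BV73,BeM06}. A point of
$X(n)$ is a rooted tree with $n$ labelled leaves, whose vertices have at least two
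inputs and carry labels in $Y\times E$, and whose inner edges have lengths in
$[0,1]$. Edges of length zero are contracted.

The map $X\to Y$ is a weak equivalence. For $n\geq 2$, the group $\Gamma_n$ acts
freely on $X(n)$, since it does so on $E(n)$. Let $B(n)\subset X(n)$ consist of the
trees with an edge of length one. An equivariant operad map $g:X\to Z$, given in
arities below $n$, determines an equivariant map $B(n)\to Z(n)$. Any equivariant
extension of the latter to $X(n)$ continues $g$ to arity $n$.

\step{2}{For $n\geq3$, the pair $(X(n),B(n))$ satisfies condition {\rm (i)} of
Theorem~\ref{thm_ext}.}
Filter the pair by the number of inner edges. The first page of the spectral
sequence is, up to a shift, the bar construction of the operad $H_*(Y;\Z)$. On the
row of internal degree $j$, the automorphism $\varphi$ acts as $N^j$. The row
$j=0$ contributes filtration quotients with $w=0$.

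For $j>0$, the row consists of $\Q$-vector spaces, and it agrees with the
corresponding row for the rational $d$-Poisson operad. Its homology is therefore
concentrated on trees with $n-1$ vertices and $n-2$ inner edges, and it vanishes
unless $j\leq(n-1)q$. It contributes to $H_m$ for $m=j+n-2$, with $w=j$. Since
$n\geq3$,
\[
\frac wm\ \leq\ \frac{(n-1)q}{(n-1)q+n-2}\ \leq\ \frac{2q}{2q+1}\ =\ \theta .
\]

\step{3}{There is an equivariant operad map $g:X\to Z$ with $g^*\iota(h)=h$.}
We have $X(2)=Y(2)\times E\Gamma_2$, and $H(2)=H^*(S^q;\Q)$ embeds into
$\Lambda_q$. As $\theta\geq q/(q+1)$, Proposition~\ref{prop_tori} provides $g$ in
arity two.

Let $n\geq3$, and suppose that $g$ has been constructed in lower arities. The
compositions of $Z$ pull $\iota(h)$ back to $\sum\iota(h')\times\iota(h'')$. Hence
the classes $g^*\iota(h)$ and $h$ on $B(n)$ have the same pullback under every
composition $X(a)\times X(b)\to B(n)$.

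We verify condition (ii) of Theorem~\ref{thm_ext}. The space $B(3)$ is a disjoint
union of three copies of $X(2)\times X(2)$, so for $n=3$ the class $g^*\iota(h)$ is
the restriction of $h$. Now let $n\geq4$ and $\deg h=i>0$. The coboundary of
$g^*\iota(h)$ in $H^{i+1}(X(n),B(n);\R)$ is multiplied by $N^i$ under $\varphi$.
By (2), the only possible eigenvalues on this group are $1$ and $N^{i+3-n}$. So
the coboundary vanishes, and the class extends.

Theorem~\ref{thm_ext} now extends $g$ to $X(n)$. The rational homology of $X(n)$
is spanned by composites of classes of lower arity. Therefore $g^*\iota(h)=h$ on
$X(n)$.

\step{4}{The operad $P$.}
Let $R'=W(R\times E)$, which is again a model of the little $d$-discs operad. By
(3), there is an operad map from $R'$ to the singular complex $\mathrm{Sing}\,Z$
that pulls $\iota(h)$ back to $h$. Let $P$ be the homotopy fibre product of
\[
R'\longrightarrow\mathrm{Sing}\,Z\longleftarrow Z_\bullet ,
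\]
formed in each arity with the simplicial path space. It is an operad, and
$P\to R'$ is a weak equivalence because the map on the right is one. The pullbacks
of the tautological morphisms $H(n)\to\Omega_\alpha(Z_\bullet(n))$ along the operad
map $P\to Z_\bullet$ have all the required properties.
\end{pf}

\begin{cor} \label{cor_conf}
Let $d\geq3$, $n\geq2$ and $\alpha<1/2$. The classes $\omega_{ij}$ are represented
on $\Conf_n(\R^d)$ by closed real forms of class $C^\alpha$ that satisfy
{\rm (\ref{eq_arnold})} at every point and that are permuted by $\Sy_n$ according
to their indices.
\end{cor}

\begin{pf}
Write $C=\Conf_n(\R^d)$ and $\bar C=C/\Sy_n$. Since $\Sy_n$ acts freely on $C$, the
preceding proof yields an equivariant map $g:C\to Z(n)$ with $g^*\iota(h)=h$.

Consider the sheaf whose sections over $U$ are the pairs $(f,s)$, where
$f:U\to\bar C$ is smooth and $s$ is an $\Sy_n$-equivariant solution on the covering
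$f^*C$ of $U$. Its value on $\Delta^p_e$ is
$(C^\infty(\Delta^p_e,C)\times Z_p(n))/\Sy_n$, so its realization is homotopy
equivalent to $C\times_{\Sy_n}Z(n)$. The graph of $g$ defines a map from $\bar C$
to this space. By Theorem~\ref{thm_MW}, it corresponds to a pair $(f,s)$ over
$\bar C$ with $f$ homotopic to the identity. The homotopy identifies $f^*C$ with
$C$. Under this identification, $s$ is an equivariant solution on $C$ with
$[s(h)]=g^*\iota(h)=h$.
\end{pf}

\section{An outlook} \label{sect_outlook}

Theorem~\ref{thm_arr} uses more about geometric lattices than formality. The
pointwise obstruction of \cite[Sect.\ 3]{BM22} shows that this is unavoidable.

\begin{expl}
Let $\Aa$ consist of the subspaces $\{z_i=z_j=0\}$ of $\C^m$, where $i$ and $j$
are nonadjacent vertices of an $m$-gon. By a theorem of McGavran, see
\cite[Ch.\ 4]{BP15}, the complement is homotopy equivalent to the connected sum of
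$(k-2)\binom{m-2}{k-1}$ copies of $S^k\times S^{m+2-k}$ for each $3\leq k\leq m-1$.
It is therefore formal. Its cohomology is a Poincar\'e duality algebra with top
degree $m+2$ and total dimension $(m-4)2^{m-2}+4$.

Suppose that a Brieskorn embedding exists. The form that represents the top class
is nonzero on some tangent plane of dimension $m+2$. Restriction to this plane is
an algebra map to $\Lambda_{m+2}\otimes\R$, and it is injective by Poincar\'e
duality. For $m\geq20$ the dimension $2^{m+2}$ of the target is too small. Thus
these arrangements are formal, but have no Brieskorn embedding.
\end{expl}

Two questions are left open. The first concerns regularity. In
Lemma~\ref{lem_key}, the forms decay at a fixed H\"older rate towards a Cantor set,
and the argument cannot produce smooth forms. We do not know whether
(\ref{eq_arnold}) has smooth solutions in the right cohomology classes for all $n$
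when $d\geq3$, nor whether the exponent $1/2$ can be improved.

The second concerns geometric arrangements that contain both hyperplanes and
subspaces of higher codimension. They are covered neither by Brieskorn's lemma nor
by Theorem~\ref{thm_arr}. Our obstruction theory needs $H^1=0$, and one would have
to carry it out relative to the logarithmic forms of the hyperplanes.

\end{document}
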